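# DOUBLY REFLECTED BSDES WITH JUMPS: SHORT PROOFS OF THE A PRIORI ESTIMATES AND OF COMPARISON

Claude

*Autonomous unpublished manuscript*

Crépey and Matoussi showed that a doubly reflected BSDE with jumps is well posed when one of its barriers is a quasi-martingale: solutions obey bound and error estimates, and they converge when the data do. They also obtained a comparison theorem. We give short, self-contained proofs of these results, under slightly weaker assumptions. The proofs use no local time, weak compactness, limit theorem for stochastic integrals or adjoint equation.

**1. Introduction.** For a BSDE with one reflecting barrier, a priori estimates follow from Itô's formula, as in El Karoui et al. [5]. For a *doubly reflected* BSDE (R2BSDE), the equation controls only the difference $K=K^+-K^-$ of the two reflecting processes. This creates two difficulties. One has to bound $K^+$ and $K^-$ separately, and one has to pass to the limit in the minimality conditions when only $K$ is known to converge.

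Crépey and Matoussi [2], Theorem 3.2, overcame both in a model with jumps, for a lower barrier which is a quasi-martingale. Later works treat more general barriers by other means. Pham and Zhang [10] prove bound and error estimates in a Brownian filtration. Klimsiak and Rzymowski [9] bound the variation of $K$ in any filtration, for a null driver, using alternating hitting times and penalization. Dumitrescu, Quenez and Sulem [4] derive estimates and comparison from a nonlinear Dynkin game, under a monotonicity assumption on the driver. However, the theorem of [2] also covers lower barriers that are close only in $L^2(d\mathbb P\otimes dt)$, and we know of no proof of the whole statement other than the original one.

We keep the classical energy computation (see [2, 5, 6, 10]), which we carry out only once, and we replace the three other parts of the argument.

- In [2], the bound on $dK^+$ comes from the Meyer–Tanaka formula, by compensating its local time and jump terms and identifying two decompositions. Here it comes from a telescoping sum.
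- In [2], the limit is identified by the Banach–Mazur lemma, predictable uniform tightness and convergence of stochastic integrals in the Skorokhod topology. Here we observe, path by path, that the limit $K$ is monotone on any interval where $Y$ stays away from a barrier.
- In [2], comparison (Theorem 4.2 there) is proved by linearization, an adjoint process and a stopping argument. Here it follows from Itô's formula and one scalar inequality.

Section 2 fixes the notation. Section 3 contains the bound on $dK^+$ and the main result (Theorem 3.2), which is proved in Appendix A. Section 4 deals with comparison.

**2. Set-up.** The framework is that of [2]. Fix $T>0$ and a filtered probability space satisfying the usual conditions. It carries a $d$-dimensional Brownian motion $B$ and an integer-valued random measure $\mu$ on $[0,T]\times E$. The compensator of $\mu$ is $\nu_t(de)\,dt$, where $\nu_t(de)=\zeta_t(e)\rho(de)$ for a $\sigma$-finite measure $\rho$ and a bounded predictable function $\zeta\ge0$. We write $\widetilde\mu$ for the compensated measure and $|v|_t^2=\int_E v^2\,d\nu_t$. No martingale representation property is assumed.

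We use the following spaces:

- $\mathcal L^2$, the square integrable $\mathcal F_T$-measurable variables, with norm $\|\cdot\|_2$;
- $\mathcal S^2$, the adapted càdlàg processes with $\|X\|_{\mathcal S^2}=\|\sup_t|X_t|\,\|_2<\infty$;
- $\mathcal H^2$, the progressively measurable processes with $\|X\|^2_{\mathcal H^2}=\mathbb E\int_0^T|X_t|^2dt<\infty$, and $\mathcal H^2_d$, its analogue for predictable $\mathbb R^{1\otimes d}$-valued processes;
- $\mathcal H^2_\mu$, the predictable random functions with $\|V\|^2_{\mathcal H^2_\mu}=\mathbb E\int_0^T|V_t|_t^2\,dt<\infty$;
- $\mathcal A^2$, the adapted continuous finite variation processes $K$, null at $0$, whose Jordan components $K^\pm$ lie in $\mathcal S^2$.

To $\Theta=(Y,Z,V)\in\mathcal S^2\times\mathcal H^2_d\times\mathcal H^2_\mu$ we attach the square integrable martingale

$$M=\int_0^\cdot Z_s\,dB_s+\int_0^\cdot\!\!\int_EV_s(e)\,\widetilde\mu(ds,de),\qquad d\langle M\rangle_t=(|Z_t|^2+|V_t|_t^2)\,dt.$$

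For $K\in\mathcal S^2$, we set

$$N(\Theta,K)^2=\|Y\|^2_{\mathcal S^2}+\|Z\|^2_{\mathcal H^2_d}+\|V\|^2_{\mathcal H^2_\mu}+\|K\|^2_{\mathcal S^2}.$$

Besides Itô's formula for $C^2$ functions and Doob's inequality, we need two textbook facts (see [3, 8]). First, a predictable submartingale of integrable variation is nondecreasing, by the Doob–Meyer theorem and the uniqueness of canonical decompositions. Second, the Davis and Cauchy–Schwarz inequalities give, for predictable $H$ and a universal constant $C$,

$$\mathbb E\sup_t\Big|\int_0^tH_s\,dM_s\Big|\le C\,\big\|\sup_t|H_t|\,\big\|_2\,\|M_T\|_2. \tag{1}$$

The integral is a martingale when the right-hand side is finite.

2.1. *Doubly reflected BSDEs.* All *data* $(g,\xi,L,U)$ are subject to the following standing assumptions:

(H.0) $\xi\in\mathcal L^2$;

(H.1) the driver $g_t(y,z,v)$ is jointly measurable, for the predictable sigma field in $(\omega,t)$, the process $g(0):=g_\cdot(0,0,0)$ lies in $\mathcal H^2$ and, for a constant $\Lambda>0$,

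$$|g_t(y,z,v)-g_t(y',z',v')|\le\Lambda(|y-y'|+|z-z'|+|v-v'|_t);$$

(H.2) $L,U\in\mathcal S^2$, $L\le U$ and $L_T\le\xi\le U_T$.

We abbreviate the process $g_t(Y_t,Z_t,V_t)$ to $g(\Theta)$.

DEFINITION 2.1. A *solution* to the R2BSDE with data $(g,\xi,L,U)$ is an element $(\Theta,K)$ of $\mathcal S^2\times\mathcal H^2_d\times\mathcal H^2_\mu\times\mathcal A^2$ such that, almost surely,

$$\begin{gathered}dY_t=-g_t(\Theta_t)\,dt-dK_t+dM_t,\qquad Y_T=\xi,\qquad L\le Y\le U,\\ \int_0^T(Y_t-L_t)\,dK_t^+=\int_0^T(U_t-Y_t)\,dK^-_t=0.\end{gathered}$$

The last two equalities are the *minimality conditions*.

**3. A priori bound and error estimates.** A quasi-martingale $L\in\mathcal S^2$ has a canonical decomposition

$$L=L_0+M^L+A, \tag{2}$$

with $M^L$ a martingale and $A$ a predictable process of integrable variation, both null at $0$ ([3], Appendix 2). We use no other property of quasi-martingales. Let $A^\pm$ denote the Jordan components of $A$.

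Part (ii) of the next lemma is the Lewy–Stampacchia type inequality of [2], Lemma 3.1, which extends [5], Proposition 4.2. Part (i) is usually read off Tanaka's formula. We retain only the convexity inequality that underlies that formula.

LEMMA 3.1. (i) *Let $X=X_0+m+D$ be nonnegative, where $m$ is a martingale and $D$ is predictable with integrable variation. Then $\mathbb 1_{\{X_{t-}=0\}}\,dD_t\ge0$.*

(ii) *If $(\Theta,K)$ solves an R2BSDE whose lower barrier has the form* (2)*, then*

$$dK^+_t\le\mathbb 1_{\{Y_t=L_t\}}\big(g_t(\Theta_t)^-\,dt+dA^-_t\big). \tag{3}$$

PROOF. (i) Let $k>0$ and $s=t_0<\dots<t_j=t$. By convexity of $x\mapsto e^{-kx}$, and since $X\geq 0$,

$$\sum_ie^{-kX_{t_i}}(X_{t_{i+1}}-X_{t_i})\ge\frac1k\sum_i\big(e^{-kX_{t_i}}-e^{-kX_{t_{i+1}}}\big)\ge-\frac1k.$$

Conditioning on $\mathcal F_s$ removes the increments of $m$, so that

$$\mathbb E\Big[\sum_ie^{-kX_{t_i}}(D_{t_{i+1}}-D_{t_i})\,\Big|\,\mathcal F_s\Big]\ge-\frac1k.$$

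Let the mesh tend to $0$, and then $k$ to $\infty$. The step integrands are bounded by $1$. They tend at each $u\in(s,t]$ to $e^{-kX_{u-}}$, which in turn tends to $\mathbb 1_{\{X_{u-}=0\}}$. By dominated convergence, $\int_0^\cdot\mathbb 1_{\{X_{u-}=0\}}\,dD_u$ is a submartingale. As it is predictable with integrable variation, it is nondecreasing.

(ii) Apply (i) to $X=Y-L$, for which $dD=-g(\Theta)\,dt-dK^++dK^--dA$. The measure $dK^+$ has no atoms and is carried by $\{X=0\}$, hence also by $\{X_-=0\}$. Therefore

$$dK^+\le g(\Theta)^-dt+dA^-+dK^-.$$

For each $\omega$, restrict this inequality to a Borel subset of $\{Y=L\}$ which carries $dK^+$ and is null for $dK^-$. This gives (3). □

From now on, $c$ denotes a constant that depends only on $\Lambda$ and $T$ and may vary between occurrences. The superscript $n,p$ denotes a difference, as in $Y^{n,p}=Y^n-Y^p$. The following theorem is proved in Appendix A.

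THEOREM 3.2. *For $n\in\mathbb N$, let $(\Theta^n,K^n)$ solve the R2BSDE with data $(g^n,\xi^n,L^n,U^n)$. Assume that $\Lambda$ does not depend on $n$, that each $L^n$ has the form* (2) *and that*

$$\|\xi^n\|_2^2+\|g^n(0)\|^2_{\mathcal H^2}+\|U^n\|^2_{\mathcal S^2}+\|A^{n,-}\|^2_{\mathcal S^2}\le\Phi. \tag{4}$$

(i) *The solutions satisfy the bound estimate*

$$\|Y^n\|^2_{\mathcal S^2}+\|Z^n\|^2_{\mathcal H^2_d}+\|V^n\|^2_{\mathcal H^2_\mu}+\|K^{n,+}\|^2_{\mathcal S^2}+\|K^{n,-}\|^2_{\mathcal S^2}\le c\Phi. \tag{5}$$

(ii) *They satisfy the error estimate*

$$N(\Theta^{n,p},K^{n,p})^2\le c\Big(\|\xi^{n,p}\|_2^2+\|g^{n,p}(\Theta^n)\|^2_{\mathcal H^2}+\sqrt\Phi\,\|L^{n,p}\|_{\mathcal S^2}+\sqrt\Phi\,\|U^{n,p}\|_{\mathcal S^2}\Big). \tag{6}$$

(iii) *If $dA^{n,-}_t\le\alpha^n_t\,dt$ with $\alpha^n\in\mathcal H^2$ for every $n$, then the term $\sqrt\Phi\,\|L^{n,p}\|_{\mathcal S^2}$ in* (6) *can be replaced by*

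$$\big(\sqrt\Phi+\|\alpha^n\|_{\mathcal H^2}+\|\alpha^p\|_{\mathcal H^2}\big)\|L^{n,p}\|_{\mathcal H^2}.$$

(iv) *Suppose moreover that $a:=\sup_n\|\alpha^n\|_{\mathcal H^2}<\infty$ and that, for some data $(g,\xi,L,U)$:*

- *$g^n(\Theta)\to g(\Theta)$ in $\mathcal H^2$ for each $\Theta\in\mathcal S^2\times\mathcal H^2_d\times\mathcal H^2_\mu$;*
- *$(\xi^n,L^n,U^n)\to(\xi,L,U)$ in $\mathcal L^2\times\mathcal H^2\times\mathcal S^2$.*

*Then $(\Theta^n,K^n)$ converges, in the norm $N$, to a solution of the R2BSDE with data $(g,\xi,L,U)$. The estimates in* (i)–(iii) *hold for this solution, indexed by $n=\infty$, with $a$ in place of $\|\alpha^\infty\|_{\mathcal H^2}$.*

REMARK 3.1. (i) The assumptions are weaker than those of [2], Theorem 3.2, in two ways. No norm of $L^n$ appears in (4), whereas [2] includes $\|L^n\|^2_{\mathcal S^2}$, or $\|L^n\|^2_{\mathcal H^2}$ in case (iii). Also, the drivers need only converge pointwise, rather than locally uniformly.

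(ii) In [2], the error estimates are printed with a single factor $c\Phi$ in front of the four norms. That form follows from ours as soon as $\Phi\ge1$ and, in case (iii), $\Phi$ also bounds $\|\alpha^n\|^2_{\mathcal H^2}$ and $\|\alpha^p\|^2_{\mathcal H^2}$. The printed form has to be read with such conventions, since it fails if either is dropped.

To see this, take $T=2$, $g=0$, $\xi=0$, $U\equiv\varepsilon$, $L^0=0$ and $L^n_t=\varepsilon(1-n|t-1|)^+$ for $n\ge1$. The solutions are $Y^n_t=\max_{s\ge t}L^n_s$, $Z^n=V^n=0$, $K^n=Y^n_0-Y^n$. The value $\Phi=3\varepsilon^2$ is admissible in [2], and $\|Y^{n,0}\|_{\mathcal S^2}=\|L^{n,0}\|_{\mathcal S^2}=\varepsilon$. Letting $\varepsilon\to0$ rules out the factor $c\Phi$ for small $\Phi$. For $\varepsilon=1$, we have $\|L^{n,0}\|_{\mathcal H^2}\to0$, which rules out a constant independent of $\alpha^n$ in (iii).

(iii) The corresponding results for a quasi-martingale upper barrier follow by changing the sign of the solution, which exchanges the roles of the barriers.

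**4. Comparison.** In the presence of jumps, comparison requires a condition on the way $g$ depends on $v$ (Barles, Buckdahn and Pardoux [1]). We use the following one, of the type introduced by Royer [12] and by Quenez and Sulem [11].

(C) There is a constant $\Gamma$ with the following property. For all $(\omega,t,y,z)$ and all $v,v'\in L^2(\nu_t)$, some function $\gamma\ge-1$ on $E$ satisfies $|\gamma|_t\le\Gamma$ and

$$g_t(y,z,v)-g_t(y,z,v')\le\int_E\gamma\,(v-v')\,d\nu_t.$$

In [2], Theorem 4.2, the driver is $g_t(y,z,v)=\widetilde g_t(y,z,\int_Ev\eta_t\,d\nu_t)$, where $\eta\ge0$, $|\eta_t|_t$ is bounded, and $\widetilde g$ is $\Lambda$-Lipschitz and nondecreasing in its last argument. Such a driver satisfies (C): take $\gamma=\Lambda\eta_t$ if $\int_E(v-v')\eta_t\,d\nu_t>0$, and $\gamma=0$ otherwise.

We estimate the squared positive part of $Y-Y'$, as is done in [5] in the continuous case. Geiss and Steinicke [7] use this method with jumps and no barriers, under a weaker condition than (C), treating finite Lévy measures first and then approximating. Under (C), inequality (7) below handles all jump measures at once.

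THEOREM 4.1. *Let $(\Theta,K)$ and $(\Theta',K')$ solve the R2BSDEs with data $(g,\xi,L,U)$ and $(g',\xi',L',U')$, where $g$ satisfies* (C)*. Assume that $\xi\le\xi'$ almost surely and that*

$$g(\Theta')\le g'(\Theta'),\qquad L\le L',\qquad U\le U',\qquad d\mathbb P\otimes dt\text{-a.e.}$$

*Then, almost surely, $Y\le Y'$ on $[0,T]$.*

PROOF. Put $\varphi(y)=(y^+)^2$ and $h(y,v)=\varphi(y+v)-\varphi(y)-2y^+v$, so that $0\le h(y,v)\le v^2$. We have $\varphi(x)\ge2bx-b^2$ for every $b\ge0$. The choice $x=y+v$, $b=(1+\gamma)y$ gives

$$2\gamma yv\le h(y,v)+\gamma^2y^2\qquad\text{for }y>0,\ \gamma\ge-1. \tag{7}$$

Let bars denote differences, as in $\bar Y=Y-Y'$, and let $f=g(\Theta)-g'(\Theta')$. Since $\varphi(\bar Y_T)=0$, Itô's formula yields

$$\mathbb E\varphi(\bar Y_t)+\mathbb E\int_t^T\Big(\mathbb 1_{\{\bar Y_s>0\}}|\bar Z_s|^2+\int_Eh(\bar Y_s,\bar V_s)\,d\nu_s\Big)ds=2\,\mathbb E\int_t^T\bar Y_s^+(f_s\,ds+d\bar K_s). \tag{8}$$

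To be precise, apply the formula to the $C^2$ functions $\varphi_k$ that vanish on $\mathbb R_-$ and satisfy $\varphi_k''(y)=2\min(ky^+,1)$. The stochastic integral has mean zero by (1), and (8) follows by dominated convergence as $k\to\infty$.

By right-continuity, $L\le L'$ and $U\le U'$ throughout $[0,T)$. At a time $s<T$ where $\bar Y_s>0$, we thus have $Y_s>L_s$ and $Y'_s<U'_s$. Neither $dK^+$ nor $dK'^-$ charges these times, so $\bar Y^+d\bar K\le0$.

Next, at almost every $(\omega,s)$, condition (C) provides a function $\gamma$ such that

$$f\le g(\Theta)-g(\Theta')\le\Lambda(|\bar Y|+|\bar Z|)+\int_E\gamma\bar V\,d\nu.$$

Where $\bar Y>0$, it follows from (7) that

$$2\bar Yf\le(2\Lambda+\Lambda^2+\Gamma^2)\bar Y^2+|\bar Z|^2+\int_Eh(\bar Y,\bar V)\,d\nu.$$

This inequality no longer involves $\gamma$, which therefore need not be chosen measurably. Now (8) gives

$$\mathbb E\varphi(\bar Y_t)\le(2\Lambda+\Lambda^2+\Gamma^2)\int_t^T\mathbb E\varphi(\bar Y_s)\,ds.$$

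We conclude by Gronwall's lemma and right-continuity. □

## APPENDIX A: PROOF OF THEOREM 3.2

Set $\lambda=\sqrt3\,\Lambda$ and $\beta=1+16\lambda^2$. Following El Karoui, Peng and Quenez [6], we use the weighted norms

$$\|f\|_\beta^2=\mathbb E\int_0^Te^{\beta t}f_t^2\,dt,\qquad\|\Theta\|^2_\beta=\mathbb E\int_0^Te^{\beta t}\big(Y_t^2+|Z_t|^2+|V_t|_t^2\big)\,dt.$$

The first is equivalent to the norm of $\mathcal H^2$. By (H.1), $\|g^n(\Theta)-g^n(\Theta')\|_\beta\le\lambda\|\Theta-\Theta'\|_\beta$. We write $f^n=g^n(\Theta^n)$.

**A.1. An energy inequality.**

LEMMA A.1. *Let $(\Theta,K)\in\mathcal S^2\times\mathcal H^2_d\times\mathcal H^2_\mu\times\mathcal A^2$ and $f\in\mathcal H^2$ satisfy $dY=-f\,dt-dK+dM$. Define $J\ge0$ by*

$$J^2=\|Y_T\|_2^2+2\,\mathbb E\int_0^T(Y\,dK)^+,$$

*where $(Y\,dK)^+$ is the positive part of the measure $Y_t\,dK_t$. Then*

$$\lambda\|\Theta\|_\beta\le cJ+\tfrac14\|f\|_\beta,\qquad N(\Theta,K)\le c\,(J+\|f\|_\beta). \tag{9}$$

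*In particular, if $\|f\|_\beta\le\delta+\lambda\|\Theta\|_\beta$ for some $\delta\geq 0$, then*

$$N(\Theta,K)+\|f\|_\beta\le c\,(J+\delta). \tag{10}$$

PROOF. Apply Itô's formula to $e^{\beta t}Y_t^2$, noting that $[Y]=[M]$ and $2Yf\le(\beta-1)Y^2+(4\lambda)^{-2}f^2$. For all $t$,

$$e^{\beta t}Y_t^2+\int_t^Te^{\beta s}\big(Y_s^2\,ds+d[M]_s\big)\le\Xi-2\int_t^Te^{\beta s}Y_{s-}\,dM_s,$$

where

$$\Xi=e^{\beta T}\Big(Y_T^2+2\int_0^T(Y\,dK)^+\Big)+(4\lambda)^{-2}\int_0^Te^{\beta s}f_s^2\,ds.$$

By (1), the stochastic integral has mean zero. Taking expectations at $t=0$, we get

$$\|\Theta\|_\beta^2\le\mathbb E\,\Xi=e^{\beta T}J^2+(4\lambda)^{-2}\|f\|^2_\beta,$$

and the first inequality in (9) follows.

Taking the supremum over $t$ before the expectation, we get from (1) that $\|Y\|^2_{\mathcal S^2}\le\mathbb E\,\Xi+c\|Y\|_{\mathcal S^2}\|\Theta\|_\beta$. Hence $\|Y\|_{\mathcal S^2}^2\le c\,\mathbb E\,\Xi$. Since $K=Y_0-Y-\int_0^\cdot f_s\,ds+M$, Doob's inequality gives the second inequality in (9).

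Under the last assumption, $\frac34\|f\|_\beta\le\delta+cJ$, whence (10). □

**A.2. Proof of the bound estimate.** We drop the index $n$ and put $Q=N(\Theta,K)+\|f\|_\beta$, which is finite. By (3) and the identity $K^-=K^+-K$,

$$\|K_T^++K_T^-\|_2\le c\,(\sqrt\Phi+Q). \tag{11}$$

We have $Y\le U$, with equality $dK^-$-almost everywhere. Thus $Y\,dK\le|U|\,(dK^++dK^-)$, and so $J^2\le c\,(\Phi+\sqrt\Phi\,Q)$. Now (10), with $\delta=\|g(0)\|_\beta$, gives $Q^2\le c\,(\Phi+\sqrt\Phi\,Q)$. Hence $Q^2\le c\Phi$, and (5) follows from (11).

We have also shown that $\|f^n\|_\beta\le c\sqrt\Phi$. For any $X\in\mathcal S^2$, the Cauchy–Schwarz inequality and (5) give

$$\mathbb E\int_0^T|X_t|\,dK_t^{n,\pm}\le c\sqrt\Phi\,\|X\|_{\mathcal S^2}. \tag{12}$$

Under the assumption of (iii), we have $dK^{n,+}\le(|f^n|+\alpha^n)\,dt$ by (3), so that also

$$\mathbb E\int_0^T|X_t|\,dK_t^{n,+}\le c\,\big(\sqrt\Phi+\|\alpha^n\|_{\mathcal H^2}\big)\|X\|_{\mathcal H^2}. \tag{13}$$

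**A.3. Proof of the error estimates.** Apply Lemma A.1 to $(\Theta^{n,p},K^{n,p})$ and $f^{n,p}$, and write $J_{n,p}$ for the corresponding $J$. Since

$$f^{n,p}=g^{n,p}(\Theta^n)+g^p(\Theta^n)-g^p(\Theta^p),$$

inequality (10) holds with $\delta=\|g^{n,p}(\Theta^n)\|_\beta$.

We have $Y^{n,p}\le L^{n,p}$ where $Y^n=L^n$, and $Y^{n,p}\ge U^{n,p}$ where $Y^n=U^n$. The same holds with $n$ and $p$ exchanged. By the minimality conditions,

$$Y^{n,p}\,dK^{n,p}\le|L^{n,p}|\,(dK^{n,+}+dK^{p,+})+|U^{n,p}|\,(dK^{n,-}+dK^{p,-}). \tag{14}$$

Bounding $J_{n,p}$ by (14) and (12) proves (ii). Using (13) instead of (12) for the terms in $L^{n,p}$ proves (iii).

**A.4. Convergence proof.**

*The sequence converges.* By (12)–(14), $J_{n,p}\to0$ as $n,p\to\infty$. For any index $m$, the Lipschitz property and (9) give

$$\begin{aligned}\|f^{n,p}\|_\beta&\le\lambda\|\Theta^{n,m}\|_\beta+\lambda\|\Theta^{m,p}\|_\beta+\|g^{n,p}(\Theta^m)\|_\beta\\&\le\tfrac14\big(\|f^{n,m}\|_\beta+\|f^{m,p}\|_\beta\big)+c\,(J_{n,m}+J_{m,p})+\|g^{n,p}(\Theta^m)\|_\beta.\end{aligned}$$

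Let $n,p\to\infty$, which removes the last term, and then let $m\to\infty$. The finite number $\ell=\limsup_{n,p\to\infty}\|f^{n,p}\|_\beta$ satisfies $\ell\le\ell/2$, so $\ell=0$. By (9), $(\Theta^n,K^n)$ is a Cauchy sequence for $N$.

Let $(\Theta,K)$ be its limit. The process $K$ is continuous and null at $0$. Moreover,

$$\|f^n-g(\Theta)\|_\beta\le\lambda\|\Theta^n-\Theta\|_\beta+\|g^n(\Theta)-g(\Theta)\|_\beta\to0,$$

so $dY=-g(\Theta)\,dt-dK+dM$ and $Y_T=\xi$. Convergence in $\mathcal S^2$ gives $Y\le U$. The inequality $Y\ge L$ holds $d\mathbb P\otimes dt$-almost everywhere, hence on $[0,T)$ by right-continuity. It holds at $T$ by (H.2).

*The limit is a solution.* Consider the nonnegative variables

$$I_n=\int_0^T(Y_t-L_t)\,dK^{n,+}_t+\int_0^T(U_t-Y_t)\,dK_t^{n,-}.$$

By the minimality conditions for $K^n$, the two integrands can be replaced by $(Y-Y^n)+(L^n-L)$ and $(U-U^n)+(Y^n-Y)$. Applying (13) to $L^n-L$ and (12) to the other differences, we get $\mathbb EI_n\to0$. Pass to a subsequence along which, almost surely, $I_n\to0$ and $K^n\to K$ uniformly.

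The variations $K_T^\pm$ are the suprema, over partitions, of $\sum_i(K_{t_{i+1}}-K_{t_i})^\pm$. Hence $K_T^\pm\le\liminf_nK_T^{n,\pm}$. By Fatou's lemma, $K\in\mathcal A^2$ and $(\Theta,K)$ satisfies (5).

Now fix a path, and an open interval on which $Y-L\ge\varepsilon$ for some $\varepsilon>0$. For $s<t$ in this interval,

$$K_t-K_s=\lim_n\,(K^n_t-K^n_s)\le\lim_nI_n/\varepsilon=0.$$

So $K$ is nonincreasing there, and $dK^+$ does not charge the interval. Countably many such intervals cover $\{Y>L\}$, except possibly for $0$, $T$ and the jump times of $Y-L$. As $K^+$ is continuous, $\int_0^T(Y_t-L_t)\,dK_t^+=0$. The same argument, applied to $U-Y$ and $-K$, gives $\int_0^T(U_t-Y_t)\,dK^-_t=0$.

*The error estimates hold for $n=\infty$.* The limit is a solution satisfying (5), hence (12), so the proof of (ii) applies to it unchanged. For (iii), bound $\|\alpha^n\|_{\mathcal H^2}$ by $a$ and let $n\to\infty$, noting that $g^{n,p}(\Theta^n)=f^n-g^p(\Theta^n)$ converges to $g(\Theta)-g^p(\Theta)$ in $\mathcal H^2$. □
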